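\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\H}{{\mathrm{H}}}
\newcommand{\reals}{{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Proportional Fairness of the Single Transferable Vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that $k$ out of $m$ candidates are elected by the Single Transferable Vote (STV). Voters and candidates lie in a metric space, and the voters rank the candidates by distance. A rule is $\alpha$-proportionally fair if no candidate is more than $\alpha$ times closer than the committee to every member of a group holding a $1/k$ fraction of the votes. We determine this factor for STV. (1) For $k\ge 2$ and $m\ge 2k$ it is $\Theta(\sqrt{k}\,\log(m/k))$, for every usual quota, every way of splitting surpluses and every tie-breaking. We also obtain tight bounds for fewer candidates and for larger groups. (2) The factor grows polynomially with $k$ already in five-dimensional Euclidean space.
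\end{abstract}

\section{Introduction}\label{sec:intro}

When a committee has to be elected proportionally from ranked ballots, the usual choice is the Single Transferable Vote. It elects the parliaments of Ireland and Malta, the Australian Senate, and many councils and boards. Its classic guarantee concerns \emph{solid coalitions}: if a large enough group of voters ranks the same set of candidates above all others, then someone from this set is elected \citep{dummett,tideman}.

Voters can have much in common without being solid. Think of the residents of one neighborhood, numerous enough to deserve a seat, who want a representative living nearby. Those on its eastern side prefer candidates from the east and those on its western side prefer candidates from the west, so the guarantee for solid coalitions tells them very little. \emph{Proportional fairness} \citep{chen} is designed for such groups. It asks that they cannot name a candidate who is, for each of them, more than $\alpha$ times closer than every winner.

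Rankings carry enough information to achieve a constant $\alpha$: the Expanding Approvals Rule guarantees $\alpha\approx 5.71$ \citep{kalayci,kellerhals}. For STV, the rule that is used in practice, the question has to our knowledge remained open for every $k\ge2$. The difficulty is that STV eliminates candidates, and never takes an elimination back. A group may lose its nearby candidates one by one and be pushed further and further away before any of its votes is used.

Our approach resembles the analysis of irrevocable decisions by \citet{do}. In their online elections each voter has one dollar and each accepted candidate has a price. The total payment is bounded by a harmonic sum, and an instance built in rounds shows that this sum is the truth. We study irrevocable \emph{rejections}. Each eliminated candidate is priced at the money it holds, and these prices add up to a harmonic sum. This bound is not sufficient by itself, since one small group could be made to bear all the eliminations. We combine it with a second logarithmic sum, which measures the growth of the smallest tally. The geometric mean of the two sums turns out to be the exact order of the answer.

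First, we prove a guarantee. Let $K=\min\{k,m-k\}$ and
\begin{equation}\label{eq:lambda}
\Lambda=\Lambda(m,k,\gamma)=\sqrt{K/\gamma}\cdot\ln(1+m/k).
\end{equation}
For groups holding a $\gamma/k$ fraction of the votes, STV is $(11+9\Lambda)$-proportionally fair. The same factor bounds the distance to the $\ell$-th nearest winner for groups that deserve $\ell$ seats.

Second, we show that this cannot be improved by more than a constant: the factor is at least $\Lambda/100$ whenever $1\le\gamma\le k/2$. Thus, in the standard case $\gamma=1$ and $m\ge2k$, the answer is
\[
\Theta\big(\sqrt{k}\,\log(m/k)\big).
\]
In particular, the worst case gets worse as seats are added, even if there are only two candidates per seat. A lower bound of order $k^{1/6}$ holds in $\reals^5$, and one of order $\sqrt k$ holds in Euclidean dimension $O(\log k)$.

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:prelim} sets up the model. The guarantee is proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:conclu} lists what remains open.

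\section{Related Work}\label{sec:related}

\paragraph{Proportionality in metric spaces}
\citet{chen} introduced proportional fairness and achieved the factor $1+\sqrt2$ when distances are known. No rule can guarantee less than about $2.15$ \citep{cookson1}, and the optimal factor is $2$ when every voter's location is a candidate \citep{cookson2}. The work closest to ours concerns rules that see only rankings. \citet{kalayci} and \citet{kellerhals} show that the Expanding Approvals Rule of \citet{azizlee} achieves $(5+\sqrt{41})/2$, and \citet{kalayci} show that no such rule beats $2+\sqrt5$. These upper bounds do not apply to STV, which fails the rank-based axiom that separates the two rules in \citep{brillpeters}. In the planar experiments of \citet{elkind}, STV follows the distribution of the voters closely.

\paragraph{Elimination procedures}
For a single seat, \citet{skowronelkind} bound the ratio between the total distance to the STV winner and the optimal total distance by $O(\log m)$, and give a lower bound of $\Omega(\sqrt{\log m})$. \citet{anagnostides} prove $O(D\log\log m)$ in doubling dimension $D$. From these papers we take the idea of following the votes as they move outwards through concentric balls. Their analyses concern a constant fraction of the electorate and a count without surplus transfers. Our groups have only a $1/k$ fraction of the votes, and the remaining voters can be placed anywhere. This is the source of the factor $\sqrt k$. A harmonic sum over successive deletions also appears in the analysis of reverse greedy for $k$-median \citep{chrobak}.

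\paragraph{Budgeting arguments}
Describing a proportional rule through virtual money is a standard technique \citep{petersskowron}. \citet{do} use it when candidates arrive online, and show that the best approximation of extended justified representation in that setting is asymptotically the harmonic number $\H(k)$. Like them, we combine harmonic prices with a lower bound that forces the rule's decisions round by round. Our cohesive groups are a metric version of their approximately cohesive groups.

\section{Preliminaries}\label{sec:prelim}

We write $[j]=\{1,\dots,j\}$ and $\H(j)=1+\frac12+\dots+\frac1j$.

An \emph{election} consists of a set $N$ of $n$ voters, a set $C$ of $m$ candidates, and a number of seats $k<m$. Voters and candidates are located in a metric space with distance $d$, and several of them may share a location. Each voter ranks all candidates by nondecreasing distance, with ties broken arbitrarily. For $W\subseteq C$ we let $d(i,W)=\min_{c\in W}d(i,c)$.

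An \emph{STV count} uses a \emph{quota} $q$ with $n/(k+1)<q\le n/k$. This includes the Hare quota $n/k$ and, for $n\ge k(k+1)$, the Droop quota $\lfloor n/(k+1)\rfloor+1$. At any moment a candidate is \emph{hopeful}, \emph{elected} or \emph{eliminated}. Initially all candidates are hopeful and every voter has one dollar. A voter \emph{supports} the hopeful candidate she ranks highest, and the \emph{tally} of a hopeful candidate is the total money held by its supporters. Each round applies the first of the following steps that is possible.
\begin{enumerate}
\item If $k$ candidates are elected, stop. If exactly $k$ candidates are not eliminated, elect them all and stop.
\item If some tallies are at least $q$, elect one or more of the candidates with such tallies. The supporters of each of them pay $q$ dollars in total.
\item Eliminate a hopeful candidate with the smallest tally.
\end{enumerate}
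We call a round of the last kind an \emph{elimination round}. In such a round all tallies are below $q$. Tallies ``in round $t$'' are taken at the start of that round. We place no restriction on ties, or on how the price $q$ is split among the supporters. Hence both fractional transfers and transfers of whole ballots are covered. Since $(k+1)q>n$, at most $k$ candidates are ever elected.

\begin{definition}[Proportional fairness]
Let $\alpha,\gamma\ge1$. A committee $W$ is \emph{$(\alpha,\gamma)$-fair} if there is no group $S\subseteq N$ with $|S|\ge\gamma n/k$ and no candidate $y$ such that $\alpha\cdot d(i,y)<d(i,W)$ for all $i\in S$.
\end{definition}

The case $\gamma=1$ is the notion of \citet{chen}. Our guarantee applies more generally to groups that deserve several seats.

\begin{definition}[Cohesive groups]
Let $\gamma\ge1$, $\ell\in[k]$ and $r\ge0$. A group $S\subseteq N$ is \emph{$(\gamma,\ell,r)$-cohesive} if $|S|\ge(\ell-1+\gamma)\,n/k$ and there are $\ell$ candidates each of which is within distance $r$ of every member of $S$.
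\end{definition}

Throughout, $K=\min\{k,m-k\}$ and $\Lambda$ is given by \eqref{eq:lambda}.

\section{A Guarantee for Cohesive Groups}\label{sec:upper}

\subsection{The Price of Eliminations}

The supporters of a hopeful candidate neither leave it nor spend money for as long as it stays hopeful. So its tally never decreases. As the set of hopeful candidates only shrinks, \emph{the smallest tally never decreases either}.

For an eliminated candidate $c$, let $\tau(c)$ be its tally in the round of its elimination. We define its \emph{price} as $\pi(c)=\tau(c)+n/m$. The additive term will let us take logarithms when tallies are zero.

\begin{lemma}\label{lem:price}
In every STV count, the prices of the eliminated candidates add up to at most $2n\ln(m/k)$.
\end{lemma}

\begin{proof}
Consider an elimination round in which $\nu$ candidates are not yet eliminated and $w$ of them are elected. Then $\nu\ge k+1$, so $q>n/\nu$. The $\nu-w$ hopeful candidates hold $n-wq$ dollars together. The smallest tally is therefore at most
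\[
\frac{n-wq}{\nu-w}\le\frac{n-wn/\nu}{\nu-w}=\frac n\nu .
\]
Different elimination rounds have different values $\nu\in\{k+1,\dots,m\}$. Hence the values $\tau(c)$ add up to at most $n(\H(m)-\H(k))\le n\ln(m/k)$. The additive terms contribute at most $(m-k)n/m\le n\ln(m/k)$.
\end{proof}

\subsection{An $O(\sqrt{k}\log m)$ Guarantee}

Before a group can be pushed to a new set of candidates, those candidates must survive without it. Each of them therefore already holds at least the smallest tally when the group's money arrives, and it is eliminated only after the smallest tally has caught up with the sum. Consequently, each step outwards requires either many eliminations or a large rise of the smallest tally. Lemma~\ref{lem:price} limits the former, and the quota limits the latter.

\begin{theorem}\label{thm:upper}
Let $W$ be the outcome of an STV count and let $S$ be a $(\gamma,\ell,r)$-cohesive group. Then $W$ contains $\ell$ candidates each of which is within distance $(11+9\Lambda)\,r$ of every member of $S$.
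\end{theorem}

\begin{proof}
Let $T$ be a set of $\ell$ candidates within distance $r$ of all members of $S$, and fix $y\in T$. For $j\ge0$ let
\[
B_j=\{c\in C: d(y,c)\le 2(j+1)r\},\qquad L_j=B_j\setminus W .
\]
Note that $T\subseteq B_0$. Put $J=\lfloor 4+4.2\Lambda\rfloor$. Every candidate in $B_J$ is within distance $(2J+3)r\le(11+9\Lambda)r$ of every member of $S$. So it suffices to show that $|W\cap B_J|\ge\ell$. Suppose instead that
\[
h:=\ell-|W\cap B_J|\ge1 .
\]

We use the following observation repeatedly:
\begin{equation}\label{eq:window}
\text{while $B_j$ contains a hopeful candidate, the voters in $S$ support only candidates in $B_{j+1}$.}
\end{equation}
Indeed, if $c'\in B_j$ is hopeful and $i\in S$ supports $c$, then $d(y,c)\le r+d(i,c)\le r+d(i,c')\le 2r+d(y,c')$.

\medskip\noindent\emph{Step 1: checkpoints.}
We first show that every member of $L_{J-1}$ is eliminated. Otherwise some member of $L_{J-1}$ stays hopeful until the end and does not win. Then the count stops with $k$ candidates paid for, and $n-kq<q$ dollars are left. But by \eqref{eq:window} the group $S$ has paid only for winners in $B_J$, of which there are at most $\ell-1$. So it still has at least $|S|-(\ell-1)q\ge q$ dollars, which is impossible.

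Since $T\subseteq B_0$, each $L_j$ has at least $h$ members. For $0\le j\le J-1$, let $t_j$ be the elimination round in which the number of hopeful members of $L_j$ drops from $h$ to $h-1$. Clearly $t_0\le t_1\le\dots\le t_{J-1}$.

By \eqref{eq:window}, up to and including round $t_j$ the group supports only candidates in $B_{j+1}$. In round $t_j$, each winner in $B_{j+1}$ accounts for at most $q$ dollars of the group's initial money. Either it is already elected and has cost $q$, or it is hopeful and its tally is below $q$. There are at most $\ell-h$ such winners, and $q\le n/k$. Thus
\begin{equation}\label{eq:money}
\text{in round $t_j$, the group holds at least $(h-1)q+\gamma n/k$ dollars on hopeful members of $L_{j+1}$.}
\end{equation}
This amount is at least $hq$, and all tallies are below $q$. So $L_{j+1}$ has more than $h$ hopeful members in round $t_j$. It follows that $t_0<t_1<\dots<t_{J-1}$.

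\medskip\noindent\emph{Step 2: the cost of one step outwards.}
Let $\theta_j$ be the smallest tally in round $t_j$. Fix $j$ with $2\le j\le J-2$, and let $X$ be the set of members of $L_{j+1}$ that are hopeful in round $t_j$. Exactly $h-1$ of them are still hopeful after round $t_{j+1}$. Let $E_j$ consist of the others, so that $|E_j|=|X|-(h-1)$. Each member of $E_j$ is eliminated in one of the rounds $t_j,\dots,t_{j+1}$.

In round $t_j$, a candidate $c\in E_j$ has tally at most $\tau(c)$, and the other members of $X$ have tallies below $q$. So the tallies of $X$ add up to at most $(h-1)q+\sum_{c\in E_j}\tau(c)$.

Part of this money does not belong to $S$. As $t_{j-1}<t_j$, at most $h-1$ members of $X$ lie in $B_{j-1}$, and so at least $|E_j|$ members lie outside it. In round $t_{j-2}$, each of these had tally at least $\theta_{j-2}$ and, by \eqref{eq:window}, no supporter from $S$. Those supporters are still there in round $t_j$, with the same money. Hence the group holds at most
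\[
(h-1)q+\sum_{c\in E_j}\tau(c)-|E_j|\,\theta_{j-2}
\]
dollars on $X$ in round $t_j$. Comparing with \eqref{eq:money}, we get
\begin{equation}\label{eq:step}
\frac{\gamma n}{k}\le\sum_{c\in E_j}\big(\tau(c)-\theta_{j-2}\big).
\end{equation}

\medskip\noindent\emph{Step 3: adding up.}
Let $b_j=\theta_j+n/m$, and define
\[
P_j=\sum_{c\in E_j}\pi(c),\qquad \Delta_j=\ln\frac{b_{j+1}}{b_{j-2}} .
\]
The smallest tally never decreases, so $b_{j-2}\le\pi(c)\le b_{j+1}$ for $c\in E_j$. Using $1-1/x\le\ln x$, we obtain
\[
\tau(c)-\theta_{j-2}=\pi(c)\Big(1-\frac{b_{j-2}}{\pi(c)}\Big)\le\pi(c)\,\Delta_j .
\]
So \eqref{eq:step} gives $\gamma n/k\le P_j\Delta_j$.

The rounds $t_j$ are distinct, so each candidate belongs to at most two of the sets $E_j$. By Lemma~\ref{lem:price}, $\sum_jP_j\le4n\ln(m/k)$. The sum of the $\Delta_j$ telescopes to at most $3\ln(b_{J-1}/b_0)$. Since $b_0\ge n/m$ and $b_{J-1}\le n/k+n/m$, this is at most $3\ln(1+m/k)$. By the Cauchy--Schwarz inequality,
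\[
(J-3)\sqrt{\frac{\gamma n}{k}}\le\sum_{j=2}^{J-2}\sqrt{P_j\Delta_j}\le\sqrt{12\,n\,\ln(m/k)\,\ln(1+m/k)} .
\]
Finally, $k\ln(m/k)\le K\ln(1+m/k)/\ln2$. For $m\ge2k$ this is clear because $K=k$. For $m<2k$ it follows from $k\ln(m/k)\le m-k=K$ and $1+m/k\ge2$. Therefore $J-3\le\sqrt{12/\ln 2}\cdot\Lambda<4.2\Lambda$, which contradicts the choice of $J$.
\end{proof}

\begin{corollary}\label{cor:upper}
For every $\gamma\ge1$, every outcome of STV is $(11+9\Lambda,\gamma)$-fair.
\end{corollary}

\begin{proof}
Given $S$ with $|S|\ge\gamma n/k$ and a candidate $y$, let $i$ be a member of $S$ farthest from $y$ and let $r=d(i,y)$. Then $S$ is $(\gamma,1,r)$-cohesive, so $d(i,W)\le(11+9\Lambda)\,d(i,y)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we measure sets of voters, and tallies, as fractions of $n$. All these fractions are rational, so $n$ can be any multiple of their common denominator.

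\subsection{General Metric Spaces}

We now build an election in which the estimates above are tight up to constants. The candidates form layers at increasing distance from the group, and the layers are eliminated one after another. The group is spread so thinly over each layer that a small rise of the smallest tally is enough to move it to the next one. The later layers are kept alive by voters outside the group. When their candidate is eliminated, these voters skip a layer and strengthen the layers beyond it.

\begin{theorem}\label{thm:lower}
Let $m>k\ge2$, let $\gamma\in[1,k/2]$ be rational, and let $1\le\alpha\le\Lambda/100$. There is an election with $m$ candidates and $k$ seats in which no STV count returns an $(\alpha,\gamma)$-fair committee.
\end{theorem}

\begin{proof}
We have $\Lambda\ge100$. This implies $K\ge\gamma$, since otherwise $m<3k/2$ and $\Lambda<1$.

\medskip\noindent\emph{Parameters.}
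Define
\[
\sigma=\frac\gamma k,\qquad \lambda=\Big\lfloor\sqrt{K/\gamma}\Big\rfloor,\qquad \eps=\frac{20}{\lambda},\qquad \beta=1+\eps,\qquad J=\Big\lfloor\frac{\ln(1+m/k)}{\eps}\Big\rfloor .
\]
Then $\lambda\ge1$, $\gamma\lambda^2\le K$ and $\sigma\lambda^2\le1$. Also $\lambda\ge\frac12\sqrt{K/\gamma}$, so $J+1>\Lambda/40$ and $J\ge2$. Let
\[
a_j=\frac{\beta^{\,j-J-1}}{4k}\quad(j\in[J+1]),\qquad x_j=\frac{2\sigma}{\eps a_j},\quad z_j=\lfloor x_j\rfloor\quad(j\in[J]).
\]
We record three properties. First, $x_j\ge x_J=8\gamma\beta/\eps\ge8$, so $z_j>x_j/2$ and
\begin{equation}\label{eq:gap}
a_j+\frac{\sigma}{z_j}<a_j+\eps a_j=a_{j+1}\qquad(j\in[J]).
\end{equation}
Second, $x_i-x_{i+1}=\eps x_{i+1}$, so
\begin{equation}\label{eq:tail}
\sum_{i=j+1}^{J}z_i\le\frac{x_j-x_J}{\eps}\qquad(j\in[J]).
\end{equation}
Third, $x_J/\eps=\gamma(\lambda^2+20\lambda)/50\le K/2$ and $\beta^J\le e^{\eps J}\le1+m/k$. Hence
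\begin{equation}\label{eq:count}
\sum_{j=1}^Jz_j\le\frac{x_J(\beta^J-1)}{\eps}\le\frac K2\cdot\frac mk\le m-k ,
\end{equation}
where the last inequality is checked separately for $m\le2k$ and $m\ge2k$.

\medskip\noindent\emph{Candidates.}
There are \emph{layers} $Q_1,\dots,Q_J$ with $|Q_j|=z_j$, and there are $k$ \emph{safe} candidates. By \eqref{eq:count}, we can add \emph{dummy} candidates to reach a total of exactly $m$.

\medskip\noindent\emph{The group.}
The group $S$ is a fraction $\sigma$ of the voters. It is split evenly among all sequences $(c_1,\dots,c_J)\in Q_1\times\dots\times Q_J$. A voter with this sequence is at distance
\begin{itemize}
\item $j$ from $c_j$, and $j+\frac32$ from every other member of $Q_j$;
\item $J+1$ from every safe candidate, and $J+2$ from every dummy.
\end{itemize}

\noindent\emph{The outsiders.}
Each remaining voter has an \emph{itinerary}, which is a possibly empty list of candidates from increasing layers. She ranks her itinerary first, then all safe candidates, and then everyone else.

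Each member of $Q_1$ starts the itineraries of a fraction $a_1$ of the voters. Each member of $Q_2\cup\dots\cup Q_J$ starts the itineraries of a fraction $a_2$. By \eqref{eq:tail}, this uses a fraction at most
\[
x_1a_1\Big(1+\frac\beta\eps\Big)=\frac{\sigma\lambda}{10}\Big(2+\frac{\lambda}{20}\Big)<\frac14 .
\]
As $\sigma\le\frac12$, at least a quarter of the voters are left. They get empty itineraries and are split evenly among the safe candidates as first choices. So each safe candidate starts with tally at least $1/(4k)=a_{J+1}$.

We now extend the itineraries, for $j=1,\dots,J-2$ in turn. Take the outsiders whose itinerary currently ends in $Q_j$. To some of their itineraries we append one candidate, in such a way that each member of $Q_{j+2}\cup\dots\cup Q_J$ is appended for a fraction $a_{j+2}-a_{j+1}=\eps a_{j+1}$ of the voters. To see that this is possible, note that at this point each member of $Q_j$ ends the itineraries of a fraction exactly $a_j$. This is clear for $j=1$, and for $j\ge2$ the fraction is $a_2+\sum_{i=1}^{j-2}(a_{i+2}-a_{i+1})=a_j$. So a fraction $z_ja_j$ is available, while by \eqref{eq:tail} we need at most
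\[
(x_{j+1}-x_J)\,a_{j+1}=(x_j-\beta x_J)\,a_j\le z_ja_j .
\]

Each outsider is given distances in $[J+2,J+3]$ that increase along her ranking.

\medskip\noindent\emph{The metric.}
We check that all voters $i,i'$ and candidates $c,c'$ satisfy
\begin{equation}\label{eq:quad}
d(i,c)\le d(i,c')+d(i',c')+d(i',c).
\end{equation}
All specified distances lie in $[1,J+3]$. If $i'$ is an outsider, the right-hand side is at least $2(J+2)$. If $i$ is an outsider, then $d(i,c)\le d(i,c')+1$. If both are in $S$, then $d(i,c)\le d(i',c)+\frac32$. So \eqref{eq:quad} holds in every case. By induction on the number of edges, \eqref{eq:quad} implies that each edge of the complete bipartite graph on $N\cup C$ is a shortest path. The shortest-path metric of this graph therefore extends the specified distances.

\medskip\noindent\emph{The count.}
The dummies are the only candidates with tally zero, so they are eliminated before any other candidate and no vote moves as a result. We claim that, unless the count has stopped, the layers are then eliminated in the order $Q_1,\dots,Q_J$. We show by induction that when the turn of $Q_j$ comes,
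\begin{itemize}
\item[(a)] each member of $Q_j$ has tally $a_j+\sigma/z_j$;
\item[(b)] each member of a later layer has tally $a_{j+1}$;
\item[(c)] no safe candidate is eliminated, and the hopeful ones have tallies at least $a_{J+1}$.
\end{itemize}
This holds for $j=1$. Assume it holds for $j$. By \eqref{eq:gap}, the members of $Q_j$ have strictly smaller tallies than all other hopeful candidates.

Suppose one of them is eliminated. Its supporters from $S$ move to their own candidate in $Q_{j+1}$, or to a safe candidate if $j=J$. This is because that candidate is at distance $j+1$, whereas the rest of $Q_j$ is at distance $j+\frac32$. Its other supporters move to a layer of index at least $j+2$, or to a safe candidate. So the tallies in $Q_j$ do not change and remain the smallest. Once all of $Q_j$ is eliminated, (a)--(c) hold for $j+1$ if $j<J$, by the construction of the sequences and the itineraries.

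By \eqref{eq:gap}, the tally of a layer candidate always stays below $a_{J+1}=1/(4k)$, so it never reaches the quota. A safe candidate may reach the quota and be elected. Its supporters rank all safe candidates consecutively, so their remaining money moves to other safe candidates, and if there is no hopeful one the count stops. Such elections therefore do not affect the tallies in the layers. This proves the claim, and shows that the committee $W$ consists of the $k$ safe candidates.

\medskip
Take any $y\in Q_1$. Every $i\in S$ has $d(i,y)\le\frac52$ and $d(i,W)=J+1>\Lambda/40\ge\frac52\alpha$. Since $|S|=\gamma n/k$, the committee is not $(\alpha,\gamma)$-fair.
\end{proof}

Together with Corollary~\ref{cor:upper}, this settles the question.

\begin{corollary}\label{cor:tight}
Let $m>k\ge2$ and let $\gamma\in[1,k/2]$ be rational. The least $\alpha\ge1$ for which STV is $(\alpha,\gamma)$-fair in all elections with $m$ candidates and $k$ seats is
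\[
\Theta\Big(1+\sqrt{\min\{k,m-k\}/\gamma}\cdot\log(1+m/k)\Big).
\]
The implied constants do not depend on the quota, on the splitting of payments, or on the tie-breaking.
\end{corollary}

\subsection{Euclidean Spaces}

The metric above was tailored to the count. We next show that polynomial growth in $k$ also occurs in ordinary space of fixed dimension. Here the outsiders are not reused. They are placed above the candidates they support, and they move further up when these are eliminated.

\begin{theorem}\label{thm:euclid}
Let $k\ge20$, $D\ge5$ and $1\le\alpha\le\frac1{50}\,k^{\frac12-\frac1{D-2}}$. There is an election in $\reals^D$ with $k$ seats and at most $3k$ candidates in which no STV count returns an $(\alpha,1)$-fair committee.
\end{theorem}

\begin{proof}
Let $J=\lfloor\sqrt{k/20}\rfloor$, $P=13J$, $\delta=P^{-1/(D-2)}$ and $\varphi=\delta^2/2$. We use the standard fact that the points within distance $\delta\le1$ of a given point make up at most a fraction $\delta^{D-2}$ of the unit sphere in $\reals^{D-1}$. A maximal set of unit vectors with pairwise distances at least $\delta$ therefore has at least $P$ members. Choose $P$ of them, $u_1,\dots,u_P$. They satisfy $\langle u_p,u_{p'}\rangle\le1-\varphi$ for $p\ne p'$.

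We write points of $\reals^D$ as pairs in $\reals^{D-1}\times\reals$. Let $R=J+1$, $a=1/(4k)$ and $a_j=2j/(kP)$ for $j\in[J]$. Note that
\begin{equation}\label{eq:egap}
a_j+\frac1{kP}\le\frac{2J+1}{13Jk}<a .
\end{equation}
For $p\in[P]$ and $j\in[J+1]$ there is a candidate $c_{p,j}=((1+j\varphi)u_p,\,0)$, which we say belongs to layer $j$. For $j\le J$ it has a \emph{twin} $c'_{p,j}=((1+j\varphi)u_p,\,2R)$. Let $g$ be the smallest distance between two of the points $c_{p,j}$, and choose $\eta\in(0,R)$ with $4R\eta<g^2$. We place the following fractions of the voters:
\begin{itemize}
\item $1/(kP)$ at each point $(u_p,0)$, and these voters form the group $S$;
\item $a_j$ at each point $((1+j\varphi)u_p,\,R-\eta)$ with $j\le J$;
\item $a$ at each twin, and $a$ at each candidate of layer $J+1$.
\end{itemize}
This uses a fraction at most $1/k+3PJa\le\frac1{20}+\frac{39}{80}<0.54$. We add $k+1$ \emph{remote} candidates at distinct points, very far from everything placed so far, and split the remaining voters evenly among these points. Each remote candidate has tally between $0.46/(k+1)\ge a$ and $1/(k+1)$. The number of candidates is $P(2J+1)+k+1\le3k$.

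A voter at $(u_p,0)$ is at distance $j\varphi$ from $c_{p,j}$. For $p'\ne p$, her squared distance to $c_{p',j}$ is at least
\[
(j\varphi)^2+2(1+j\varphi)\varphi>\big((j+1)\varphi\big)^2 .
\]
Her distance to a twin is at least $2R>(J+1)\varphi$. So she starts at $c_{p,1}$, and if the layers are eliminated in order, she moves from $c_{p,j}$ to $c_{p,j+1}$.

A voter at $((1+j\varphi)u_p,R-\eta)$ is at distance $R-\eta$ from $c_{p,j}$ and $R+\eta$ from $c'_{p,j}$. All other candidates are farther away, since $(R-\eta)^2+g^2>(R+\eta)^2$. So she moves to the twin when $c_{p,j}$ is eliminated.

Suppose that $j\le J$ and that exactly the layers before $j$ are eliminated. Each member of layer $j$ has tally $a_j+1/(kP)$, and this does not change when other members of the layer are eliminated. Every other hopeful candidate has tally at least $a_j+2/(kP)$ or at least $a$, which by \eqref{eq:egap} is strictly more. Nobody reaches the quota, since all tallies other than the remote ones stay below $2a\le1/(k+1)$. Hence layers $1,\dots,J$ are eliminated in order.

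Every remaining candidate is at distance at least $(J+1)\varphi$ from every member of $S$, whereas $c_{1,1}$ is within distance $2+\varphi\le\frac52$ of all of them. Using $J+1>\sqrt{k/20}$, $P<3\sqrt k$ and $D\ge5$, the ratio of these distances is at least
\[
\frac{(J+1)\,P^{-2/(D-2)}}{5}>\frac{3^{-2/3}}{5\sqrt{20}}\;k^{\frac12-\frac1{D-2}}>\frac1{50}\,k^{\frac12-\frac1{D-2}}\ge\alpha .
\]
Since $|S|=n/k$, the committee is not $(\alpha,1)$-fair.
\end{proof}

For $D=5$ the bound has order $k^{1/6}$. For $D\ge2+\log_2k$ it is at least $\sqrt k/100$, which matches Corollary~\ref{cor:upper} for $m\le3k$ up to a constant.

\begin{remark}
In both constructions every member of $S$ improves by the stated factor. The lower bounds therefore also hold when a group compares the sums of its members' distances, as in \citep{li}. They also show that a modest enlargement of the groups does not help STV. By Corollary~\ref{cor:tight}, when $m\ge2k$ the factor is unbounded as long as the groups hold a vanishing fraction of the electorate.
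\end{remark}

\section{Conclusion}\label{sec:conclu}

STV does give a guarantee to groups that are close together without being solid, but a much weaker one than rankings allow. Its proportional fairness is $\Theta(\sqrt k\log(m/k))$ for $m\ge2k$, against a constant for the Expanding Approvals Rule. The loss comes from the eliminations, and no choice of quota or of surplus splitting removes it.

We have not optimized the constants, and the exact growth rate in fixed dimension remains open. In particular, our lower bounds say nothing about Euclidean dimensions up to four. A constant bound in the plane would explain the good behavior of STV in the experiments of \citet{elkind}.

\end{document}
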